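\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Long-range interaction of fronts and dislocations in fractional parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Peierls--Nabarro model of crystal dislocations leads to reaction-diffusion equations with a fractional Laplacian $(-\Delta)^s$, in which fronts interact through algebraic tails. We determine the long-time behaviour of all front-like solutions of such equations, for nondegenerate multistable nonlinearities and every $s\in(0,1)$. A projection scheme and a polar blow-up of the distance system yield one solution that forms a propagating terrace, in which fronts of equal speed separate like $t^{1/(1+2s)}$. Comparison with its translates, and the linearised law of motion, show that every other front-like solution converges to it uniformly, up to one shift for each speed. In the Peierls--Nabarro case we admit dislocations of both signs and find the optimal exponent of convergence. Hence the dislocation trains of Cozzi, D\'avila and del Pino, so far known to be stable only for $s>1/2$ and odd perturbations, are globally attracting up to translation.
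\end{abstract}

\section{Introduction}

Plastic deformation of a crystal is carried by dislocations, line defects that glide in a slip plane and act on each other through the elastic field of the surrounding solid. The Peierls--Nabarro model describes parallel straight dislocations by the slip $u(x,t)$ across this plane. Its evolutionary form is the case $s=1/2$ of
\begin{equation}\label{e:main}
u_t+(-\Delta)^s u=f(u),\qquad x\in\R,\ t>0,\qquad s\in(0,1),
\end{equation}
with $f=-W'$ for a periodic potential $W$ whose wells are the integers. Each unit step of $u$ is a dislocation. For general $f$ with several stable zeros, \eqref{e:main} models competing states under long-range dispersal. In both cases one asks what becomes of an arbitrary initial transition between two stable states.

For $s=1$ the answer is a \emph{propagating terrace}, a stack of travelling fronts with ordered speeds. This goes back to Fife and McLeod \cite{FM} for distinct speeds. It was developed in \cite{DGM} and proved in great generality by Pol\'a\v{c}ik \cite{Po}; see \cite{Ri} for gradient systems and \cite{DM,GR} for higher dimensions. Equal speeds are the delicate case. The general proofs for it use the zero number or energies with exponential weights, and neither is available for $s<1$.

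For \eqref{e:main}, a single front is well understood. Standing and travelling fronts were constructed in \cite{CS,PSV,GZ}, and global stability of bistable fronts was proved in \cite{AK,MNW}. Several dislocations have mostly been studied in a scaling limit, in which they become point particles \cite{GM,DPV,DFV}. Collisions and the subsequent relaxation are treated in \cite{PV1,PV2,vMP}; see also \cite{HP} for recent work on interacting fronts in the strongly nonlocal case. For a fixed solution of \eqref{e:main}, the scaling limit resolves only the length $t^{1/(1+2s)}$, so it gives no convergence in the supremum norm.

The closest result to ours is due to Cozzi, D\'avila and del Pino \cite{CDP}. For $f=-W'$ they construct solutions made of $N\ge2$ equally oriented dislocations that spread self-similarly. For $s>1/2$ they prove asymptotic stability under odd perturbations. This leaves open the stability under general perturbations, the range $s\le 1/2$, which contains the original model, and the fate of large data. We are also not aware of a terrace theorem for \eqref{e:main} with general $f$.

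In this paper we settle these questions. We take our strategy from the study of kinks in the local $\theta$-equation by Pauthier, Rademacher and Ulbrich \cite{PRU}. They control a staircase of kinks qualitatively by comparison with shifted staircases, and quantitatively through positions defined by projection, as in \cite{CP,Ei}. They then analyse the distance system by a polar blow-up at infinite distance, where a sign condition on a compact part of a sphere makes the repulsion robust under error terms. In \cite{PRU} convergence to a terrace is imported from \cite{Po,Ri}. Here we use the two tools to prove it.

In informal terms, our results are as follows. A terrace exists whenever the zeros of $f$ are simple (Theorem~\ref{t:exist}). Every front-like solution converges to it uniformly and at an algebraic rate (Theorem~\ref{t:main}). The fronts are located at
\[
c_jt+\beta_jt^{1/(1+2s)}+o\big(t^{1/(1+2s)}\big),
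\]
and, up to errors that tend to zero, the initial datum enters these positions only through one constant for each speed. In the Peierls--Nabarro case, all bounded data with the same wells at infinity lead to the same solution up to translation (Theorem~\ref{t:pn}). No symmetry, smallness or decay rate is assumed. Finally, spreading solutions in $\R^n$ form radial terraces with the same spacing law (Theorem~\ref{t:radial}).

We introduce fronts, terraces and positions in \S\ref{s:fronts}, and treat front-like data in \S\ref{s:frontlike}. Annihilation is the subject of \S\ref{s:pn}, and \S\ref{s:radial} concerns localised data. A discussion follows in \S\ref{s:disc}. The appendices contain the derivation of the laws of motion and the construction of terraces.

\section{Fronts and terraces and their positions}\label{s:fronts}

\subsection{Well-posedness and comparison}

Let $A=(-\Delta)^s$ be the operator with symbol $|k|^{2s}$. On the line,
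\[
Av(x)=\mathrm{p.v.}\!\int (v(x)-v(y))K(x-y)\,dy,\qquad K(x)=C_s|x|^{-1-2s},
\]
with $C_{1/2}=1/\pi$. We write $\|\cdot\|$ for the supremum norm and set
\[
\alpha=\frac1{1+2s},\qquad \Gamma(x)=\frac{C_s}{2s}\,\frac{\operatorname{sgn}x}{|x|^{2s}},\qquad \omega(x)=(1+x^2)^{-(1+2s)/2}.
\]
Thus $\Gamma'=-K$ away from $0$, and $2s\alpha=1-\alpha$. Throughout, $f$ is smooth. All solutions considered are bounded, so we may assume that the derivatives of $f$ are bounded. Let $M=\|f'\|$.

We recall some standard facts, valid in $\R^n$. The heat kernel $G_t(x)=t^{-n/2s}G_1(t^{-1/2s}x)$ satisfies $G_1(x)\asymp(1+|x|)^{-n-2s}$ \cite{BG}. Duhamel's formula defines an order-preserving semiflow $S_t$ on $L^\infty$. Bounded solutions have bounded derivatives of all orders for $t\ge1$, and for $t\geq0$ if the datum has. Differences and derivatives of solutions solve $z_t+Az=Vz$ with $|V|\le M$, so that
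\begin{equation}\label{e:kernel}
|z(t)|\le e^{Mt}G_t*|z(0)|,\qquad\text{and}\qquad z(t)\ge e^{-Mt}G_t*z(0)\quad\text{if }z(0)\ge0 .
\end{equation}
In particular, two ordered solutions that touch coincide. Also, upper and lower limits at spatial infinity are controlled by the ODE $\dot u=f(u)$.

A zero $p$ of $f$ is \emph{stable} if $f'(p)<0$, and $B(p)$ is its open basin for this ODE. Given a finite set $\mathcal P$ of stable zeros, we fix $\delta,\kappa>0$ such that $f'\le-\kappa$ within distance $2\delta$ of $\mathcal P$. We use the maximum principle in the following form.

\medskip\noindent
\textbf{(MP)} \emph{Let $z$ be bounded and satisfy $z_t+Az\le-\kappa z$ classically wherever $z>0$. If $z\le0$ initially, or if $z$ is defined for all negative times, then $z\le0$.}
\medskip

The first lemma is the barrier construction of \cite{FM}.

\begin{lemma}\label{l:barrier}
Let $U$ be a bounded smooth solution for $t\ge t_0$ with $U_x\ge0$, and with $U_x\ge m>0$ wherever $\operatorname{dist}(U,\mathcal P)\ge\delta$. Let $L=(M+\kappa)/(\kappa m)$ and $q=\delta e^{-\kappa(t-t_0)}$. Then $U(x\pm L(\delta-q),t)\pm q$ is a supersolution for the upper sign and a subsolution for the lower sign.
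\end{lemma}
\begin{proof}
For the upper sign the residual is $\kappa q(LU_x-1)-(f(U+q)-f(U))$. The last bracket is at most $-\kappa q$ where $\operatorname{dist}(U,\mathcal P)\le\delta$, and at most $Mq$ elsewhere. The other sign is analogous.
\end{proof}

\subsection{Single fronts}

A \emph{front} is a solution $\vp(x-ct)$ with $\vp'>0$ whose limits $p<p'$ are stable zeros.

\begin{lemma}\label{l:tail}
Every front satisfies $\vp'\le C\omega$. More generally, let $U$ be a bounded smooth solution for $t\ge0$ with bounded $U_x\ge0$. Let $\xi_1,\dots,\xi_N$ be piecewise linear and globally Lipschitz, and put $\rho=\sum_j\omega(x-\xi_j(t))$. Suppose that $f'(U)\le-\kappa$ wherever $\min_j|x-\xi_j(t)|\ge R$, and that $U_x\le C\rho$ at $t=0$. Then $U_x\le C'\rho$ for all $t\ge0$.
\end{lemma}
\begin{proof}
We have $|A\omega|+|\omega'|\le C\omega$. Hence $\rho_\eps=\sum_j\omega(\eps(x-\xi_j))$ satisfies $|\partial_t\rho_\eps+A\rho_\eps|\le\kappa\rho_\eps$ for small $\eps$. For large $C'$, the function $z=U_x-C'\rho_\eps$ can be positive only where $f'(U)\le-\kappa$, and (MP) applies. A front exists for all negative times, so no initial bound is needed for it.
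\end{proof}

The next lemma adapts the sliding argument of \cite{BH}.

\begin{lemma}\label{l:rigid}
Let $p<p'$ be stable zeros, and let $v$ be a solution on $\R^n\times\R$ with values in $[p,p']$. Suppose that $v$ tends uniformly to $p$ as $x_1-ct\to-\infty$ and to $p'$ as $x_1-ct\to\infty$. Then $v=\vp(x_1-ct)$ is a front. Two fronts with the same limits and speed are translates of each other.
\end{lemma}
\begin{proof}
Use the variables $y=x_1-ct$ and $w=(x_2,\dots,x_n,t)$. Fix $h\in\R^n$ and let $v^a(y,w)=v(y+a,w+h)$ for $a\ge0$. Choose $R$ such that $v$ is within $\delta$ of its limit for $|y|\ge R$. Suppose $v>v^a$ at some point. If $|y|\ge R$ or $a\ge2R$, both values are within $\delta$ of the same zero. By (MP), $v^a\ge v$ holds everywhere if $a\ge 2R$, and also if it holds on the strip $|y|\le R$.

Let $a_*\ge0$ be minimal with $v^a\ge v$ for all $a\ge a_*$. If $a_*>0$, the infimum of $v^{a_*}-v$ over the strip is zero, since otherwise $a_*$ could be decreased. A limit $\tilde v$ of translates of $v$ in $w$ then satisfies $\tilde v^{a_*}\ge\tilde v$ with equality at a point, hence everywhere. So $\tilde v(y,w)=\tilde v(y+ka_*,w+kh)$ for all $k\in\Z$, which contradicts the uniform limits. Thus $a_*=0$ for every $h$. It follows that $v$ is independent of $w$ and nondecreasing in $y$, and \eqref{e:kernel} gives $\vp'>0$.

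For two profiles, the same sliding gives a least $a\in\R$ with $\tilde\vp(\cdot+a)\ge\vp$, and a point of contact.
\end{proof}

Let $P_t$ be the semigroup on $L^\infty(\R)$ of the linearisation $z_t=-Az+cz_x+f'(\vp)z$.

\begin{lemma}\label{l:linear}
There is $e^*\in L^1(\R)$ with $e^*\ge0$ and $\int e^*\vp'=1$ such that $\int e^*P_tg=\int e^*g$ and
\[
\sup_{\|g\|\le1}\Big\|P_tg-\vp'\!\int e^*g\Big\|\to0\qquad(t\to\infty).
\]
\end{lemma}
\begin{proof}
As in Lemma~\ref{l:barrier}, $L(1-e^{-\kappa t})\vp'+e^{-\kappa t}$ is a supersolution. Hence
\begin{equation}\label{e:Pt}
|P_tg|\le(L\vp'+e^{-\kappa t})\|g\|.
\end{equation}
Let $z$ be a bounded solution for $t\le0$, and let $f'(\vp)\le-\kappa$ for $|x|\ge R$. By (MP), an inequality $\pm z\le a\vp'$ holds everywhere once it holds for $|x|\le R$. So $|z|\le C\vp'$, and for the least $a$ with $z\le a\vp'$ there are $|x_k|\le R$ and $t_k\le0$ with $(a\vp'-z)(x_k,t_k)\to0$. By \eqref{e:kernel} and equicontinuity, $a\vp'-z(t_k-1)\to0$ locally uniformly, and thus uniformly. Now \eqref{e:Pt} gives $z(0)=a\vp'$.

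By compactness and \eqref{e:Pt}, it follows that $\operatorname{dist}(P_tg,\R\vp')\to0$ uniformly for $\|g\|\le1$. Since $P_t$ is bounded and fixes $\vp'$, it converges in operator norm to a map $g\mapsto\ell(g)\vp'$, and $\ell P_t=\ell$. The functional $\ell$ is the norm limit of $g\mapsto P_tg(0)/\vp'(0)$. By \eqref{e:kernel} these functionals have nonnegative $L^1$ kernels, and so has $\ell$.
\end{proof}

We call $\mu=\int e^*>0$ the \emph{mobility} of the front. If $c=0$, then $P_t$ is symmetric and $e^*=\vp'/\int\vp'^2$.

\subsection{Terraces and analytic positions}

A \emph{terrace} consists of stable zeros $p_0<\dots<p_N$ and fronts $\vp_j(x-c_jt)$ from $p_{j-1}$ to $p_j$ with $c_1\le\dots\le c_N$.

\begin{theorem}\label{t:exist}
Let $p<\bar p$ be stable zeros and let all zeros of $f$ in $[p,\bar p]$ be simple. Then there is a terrace with $p_0=p$ and $p_N=\bar p$.
\end{theorem}
\begin{proof}
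See Appendix~\ref{a:exist}.
\end{proof}

From now on we fix any terrace, with no assumption on the other zeros of $f$, and take $\mathcal P=\{p_0,\dots,p_N\}$. Let $b_j=p_j-p_{j-1}$ and $c=(c_1,\dots,c_N)$, and let $P^j_t$, $e_j^*$, $\mu_j$ belong to $\vp_j$. For $\xi_1<\dots<\xi_N$ put
\[
\Phi_\xi=p_0+\sum_{j=1}^N\big(\vp_j(\cdot-\xi_j)-p_{j-1}\big),\qquad
\ell^\xi_j(r)=\int e_j^*(x-\xi_j)\,r(x)\,dx .
\]
We call $\xi$ \emph{analytic positions} of $\Phi_\xi+r$ if $\ell^\xi(r)=0\in\R^N$. Let $d=d(\xi)$ be the smallest gap $\xi_{j+1}-\xi_j$, with $d=\infty$ if $N=1$. The \emph{cell} $I_j$ is the interval of points whose nearest position is $\xi_j$.

Write $i\sim j$ if $i\ne j$ and $c_i=c_j$. Fronts with a common speed form a \emph{group}. On the cone $\mathcal K=\{\xi:\xi_j<\xi_{j+1}\text{ whenever }j\sim j+1\}$ define
\[
F_j(\xi)=\mu_j\sum_{i\sim j}b_i\Gamma(\xi_j-\xi_i),\qquad
(H(\xi)a)_j=\mu_j\sum_{i\sim j}b_iK(\xi_j-\xi_i)(a_j-a_i),
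\]
so that $DF=-H$. We give $\R^N$ the inner product $\langle a,a'\rangle=\sum_j(b_j/\mu_j)a_ja_j'$ and its norm $|\cdot|$. Then $H$ is symmetric, and
\begin{equation}\label{e:form}
\langle a,H(\xi)a\rangle=\sum_{i<j,\ i\sim j}b_ib_jK(\xi_j-\xi_i)(a_j-a_i)^2 .
\end{equation}
The kernel of $H$ consists of the vectors that are constant on each group.

\begin{lemma}\label{l:beta}
There is a unique $\beta\in\mathcal K$ with $F(\beta)=\alpha\beta$. If two speeds coincide, the smallest positive eigenvalue $\lambda$ of $H(\beta)$ satisfies $\lambda\le1-\alpha$. Equality holds if $c_j$, $b_j$, $\mu_j$ do not depend on $j$.
\end{lemma}
\begin{proof}
We have $F=-\nabla E$ for the convex function $E=-\sum_{i<j,\,i\sim j}b_ib_j\int_1^{\xi_j-\xi_i}\Gamma$. The function $E+\frac\alpha2|\xi|^2$ is strictly convex and coercive on $\overline{\mathcal K}$. Its minimiser $\beta$ is interior because $\Gamma(0+)=\infty$. By homogeneity, $H(\beta)\beta=2sF(\beta)=(1-\alpha)\beta$.

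For identical fronts, let $H(\beta)$ act on the differences $a_{j+1}-a_j$. This removes the eigenvalue zero. With $K_{ij}=K(\beta_i-\beta_j)$, the $(j,m)$ entry of the resulting matrix is a positive multiple of
\[
\sum_{i\le m}(K_{i,j+1}-K_{ij})\quad\text{for }m<j,\qquad
\sum_{i>m}(K_{ij}-K_{i,j+1})\quad\text{for }m>j .
\]
Both are negative. The differences of $\beta$ form a positive eigenvector, so by Perron--Frobenius its eigenvalue is the smallest.
\end{proof}

If all speeds are distinct, then $\beta=0$ and we put $\lambda=2s$.

\section{Front-like initial data}\label{s:frontlike}

We call $u_0\in L^\infty(\R)$ \emph{front-like} if
\[
\inf u_0,\ \limsup_{x\to-\infty}u_0\in B(p_0),\qquad
\sup u_0,\ \liminf_{x\to\infty}u_0\in B(p_N).
\]

\begin{theorem}\label{t:main}
Let $s\in(0,1)$. There is a curve $\xi(t)$ in $\R^N$ with
\begin{equation}\label{e:law}
\xi_j(t)=c_jt+\beta_jt^\alpha+o(t^\alpha)\qquad(t\to\infty)
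\end{equation}
and the following property. For every front-like datum there is $a\in\R^N$, with $a_i=a_j$ whenever $c_i=c_j$, such that the solution satisfies
\[
\|u(t)-\Phi_{\xi(t)+a}\|=O(t^{-\nu})\qquad\text{for every }\nu<\lambda .
\]
If all speeds are distinct, then $\xi_j(t)-c_jt$ converges for $s>1/2$, while for $s\le1/2$
\begin{equation}\label{e:drift}
\xi_j(t)=c_jt+\Big(\mu_j\sum_{i\ne j}b_i\Gamma(c_j-c_i)+o(1)\Big)\int_1^t\tau^{-2s}\,d\tau .
\end{equation}
\end{theorem}

In particular, the terrace from $p_0$ to $p_N$ is unique up to translations of its fronts. We first construct one solution of this form and then compare all others with it.

\subsection{Quantitative aspects: projection scheme}

Fix $T\geq1$ such that $e^{-\kappa T}\le\frac14$, and such that $\|P^j_Tr\|\le\frac14\|r\|$ for all $j$ whenever $\int e_j^*r=0$. We follow solutions at the times $t_k=kT$.

In the next lemma, $o(\cdot)$ refers to the limit in which $d(\xi)\to\infty$ while $\|v-\Phi_\xi\|$, $\|r\|$, $\|g\|$, $|\zeta-\xi-cT|$ and $|h|$ tend to zero. The conclusion holds sufficiently close to this limit.

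\begin{lemma}\label{l:step}
Let $\ell^\xi(r)=0$ and $S_Tv=\Psi^0+g$, where $h\mapsto\Psi^h\in L^\infty$ is continuous and
\[
\Psi^h=\Psi^0-\sum_jh_j\vp_j'(\cdot-\zeta_j)+o(|h|).
\]
Then $S_T(v+r)=\Psi^h+r^+$ for some $h$ and $r^+$ with $\ell^{\zeta+h}(r^+)=0$ and
\[
h=-\ell^\zeta(g)+o(\|g\|+\|r\|),\qquad \|r^+\|\le\tfrac12\|r\|+C\|g\| .
\]
\end{lemma}
\begin{proof}
Within distance $d/4$ of $I_j$, both $v$ and $v+r$ are $o(1)$-close to $\vp_j(\cdot-\xi_j)$. By \eqref{e:kernel}, within distance $d/8$ of $I_j$ their solutions stay $o(1)$-close to the $j$-th front up to time $T$. Their difference thus solves a linear equation whose potential is bounded, and equals $f'(\vp_j)+o(1)$ in that region. By Duhamel's formula, $z=S_T(v+r)-S_Tv$ agrees on $I_j$, in the frame of the $j$-th front, with $P_T^jr$ up to $o(\|r\|)$. The mass of $e_j^*$ outside the cell is $o(1)$. Therefore
\begin{equation}\label{e:damp}
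\|z\|\le\big(\tfrac14+o(1)\big)\|r\|,\qquad \ell^\zeta(z)=o(\|r\|).
\end{equation}
For any small $\tilde r$, continuity of translations in $L^1$ gives
\begin{equation}\label{e:mod}
\ell^{\zeta+h}(\Psi^0+\tilde r-\Psi^h)=\ell^\zeta(\tilde r)+h+o(|h|+\|\tilde r\|).
\end{equation}
By Brouwer's theorem this vanishes for some $h=-\ell^\zeta(\tilde r)+o(\|\tilde r\|)$. Take $\tilde r=g+z$, and use \eqref{e:damp} and $\|r^+\|\le\|\tilde r\|+C|h|$.
\end{proof}

\begin{proposition}\label{p:motion}
For $0\le t\le T$ we have $\|S_t\Phi_\xi-\Phi_{\xi+ct}\|\le Cd^{-2s}$. As $d\to\infty$, the defect $g=S_T\Phi_\xi-\Phi_{\xi+cT}$ satisfies
\[
-\ell_j^{\xi+cT}(g)=T\mu_j\sum_{i\ne j}b_i\Gamma(\xi_j-\xi_i)+o(d^{-2s}).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{a:motion}.
\end{proof}

\subsection{Polar blow-up of the distance system}

For $s\le1/2$, the errors in this law of motion need not be integrable in time. We therefore need a form of repulsion that tolerates any error of small relative size. Let $\bar d$ be the smallest gap within groups, with $\bar d=\infty$ if all speeds are distinct.

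\begin{lemma}\label{l:sphere}
Suppose that two speeds coincide, and let $\Theta=|F|^{-(1+2s)/2s}$. Then, uniformly on $\mathcal K$,
\[
\Theta\asymp\bar d^{\,1+2s},\qquad D\Theta\cdot F\asymp1,\qquad |D\Theta|\le C\bar d^{\,2s},\qquad|D^2\Theta|\le C\bar d^{\,2s-1}.
\]
\end{lemma}
\begin{proof}
Use the inverse gaps $z_j=(\xi_{j+1}-\xi_j)^{-1}$, $j\sim j+1$, as variables. The functions $|F|$ and $\langle F,HF\rangle$ are homogeneous in $z$, of degrees $2s$ and $1+6s$. They extend continuously to the closed orthant, where $z_j=0$ stands for an infinite gap.

At a point of the unit sphere in this orthant, take a maximal block of at least two fronts joined by finite gaps. Its first member has $F_j<0$ and its last member has $F_j>0$. By \eqref{e:form}, both functions are positive at that point. Compactness gives $|F|\asymp\bar d^{\,-2s}$ and $\langle F,HF\rangle\asymp\bar d^{\,-1-6s}$. The claims now follow from $|D^mF|\le C\bar d^{\,-m-2s}$ and
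\[
D\Theta\cdot F=\tfrac{1+2s}{2s}\,|F|^{-(1+6s)/2s}\langle F,HF\rangle .\qedhere
\]
\end{proof}

Fix an exponent $\gamma$ with $1-\alpha<\gamma<\min\{1,2s\}$.

\begin{proposition}\label{p:ref}
There are a solution $U$ with $U_x>0$ and a curve $\xi(t)$ with the asymptotics stated in Theorem~\ref{t:main} such that, for $t\ge0$,
\[
\|U(t)-\Phi_{\xi(t)}\|\le Cd(\xi(t))^{-2s},\qquad U_x\le C\sum_j\omega(x-\xi_j(t)).
\]
\end{proposition}
\begin{proof}
Let $\Lambda$ be large. Choose $\xi^0$ with gaps $\Lambda^\alpha$ within groups and $\Lambda$ between groups, and let $U(0)=\Phi_{\xi^0}$. Apply Lemma~\ref{l:step} repeatedly, with $v=\Phi_\xi$ and $\Psi^h=\Phi_{\xi+cT+h}$. As long as $d_k=d(\xi^k)$ exceeds a fixed large constant, this gives
\[
U(t_k)=\Phi_{\xi^k}+r_k,\qquad \|r_{k+1}\|\le\tfrac12\|r_k\|+Cd_k^{-2s}.
\]
Since $d_{k+1}/d_k$ is close to $1$, induction yields $\|r_k\|\le Cd_k^{-2s}$. By Proposition~\ref{p:motion},
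\begin{equation}\label{e:full}
\xi_j^{k+1}=\xi_j^k+Tc_j+T\mu_j\sum_{i\ne j}b_i\Gamma(\xi_j^k-\xi_i^k)+o(d_k^{-2s}).
\end{equation}
The gaps between groups are thus at least $C^{-1}(\Lambda+k)$. With $\eps_k=(\Lambda+k)^{-\gamma}$ we obtain
\begin{equation}\label{e:pert}
\xi^{k+1}=\xi^k+Tc+TF(\xi^k)+o(\bar d_k^{\,-2s})+O(\eps_k).
\end{equation}

If all speeds are distinct, the iteration never stops. Then \eqref{e:law} follows from \eqref{e:pert}, since $1-\gamma<\alpha$, and the finer asymptotics follow by summing \eqref{e:full}.

Otherwise, note that $\Theta$ and $F$ are invariant under $\xi\mapsto\xi+tc$. As long as $\bar d_k$ is large and $\eps_k\bar d_k^{\,2s}$ is small, Lemma~\ref{l:sphere} and \eqref{e:pert} give $\Theta(\xi^{k+1})-\Theta(\xi^k)\asymp1$. Hence
\[
\bar d_k\asymp(\Lambda+k)^\alpha,\qquad \eps_k\bar d_k^{\,2s}\le C(\Lambda+k)^{1-\alpha-\gamma},
\]
with constants independent of $\Lambda$. For large $\Lambda$, both conditions therefore persist for all $k$, and the error in \eqref{e:pert} is $o(k^{\alpha-1})$ as $k\to\infty$.

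The curve $\beta t^\alpha$ solves $\dot\xi=F(\xi)$. So $\eta^k=\xi^k-ct_k-\beta t_k^\alpha$ satisfies
\[
\eta^{k+1}=(1-T\bar H_k)\eta^k+o(k^{\alpha-1}),
\]
where $\bar H_k$ is the mean of $H$ over the segment from $\beta t_k^\alpha$ to $\xi^k-ct_k$. This matrix is symmetric, nonnegative and $O(1/k)$. Thus $|\eta^{k+1}|\le|\eta^k|+o(k^{\alpha-1})$, and $\eta^k=o(k^\alpha)$.

In both cases we define $\xi(t)$ by linear interpolation. The first estimate extends to all $t$ by Proposition~\ref{p:motion} and \eqref{e:kernel}. The second is Lemma~\ref{l:tail}.
\end{proof}

Second derivatives are bounded, so $U(t)-\Phi_{\xi(t)}\to0$ also in $C^1(\R)$.

\subsection{Qualitative aspects: comparison principle}

Let $I_j(t)$ be the cells of $\xi(t)$. For $a\in\R^N$ we shift each front of $U$ separately:
\[
U^a(x,t)=U(x-a_j,t)\qquad\text{for }x\in I_j(t).
\]
For bounded $a$, Lemma~\ref{l:tail} and Proposition~\ref{p:ref} give
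\begin{equation}\label{e:Ua}
\|U^a(t)-\Phi_{\xi(t)+a}\|\le Cd(\xi(t))^{-2s}=O(t^{-\lambda}).
\end{equation}

\begin{proposition}\label{p:trap}
For every front-like datum there are $L,C$ such that, for large $t$,
\begin{equation}\label{e:trap}
U(x-L,t)-Ce^{-\kappa t}\le u(x,t)\le U(x+L,t)+Ce^{-\kappa t}.
\end{equation}
Moreover, $\|u(t)-U^{a(t)}(t)\|\to0$ for some $a(t)\in[-L,L]^N$.
\end{proposition}
\begin{proof}
By $C^1$-closeness, Lemma~\ref{l:barrier} applies to $U$ from any large time $t_0$ on. At such a time, comparison with the ODE shows that $\inf u$ and $\limsup_{x\to-\infty}u$ are within $\delta/2$ of $p_0$, and likewise at $p_N$. So $U(\cdot-L',t_0)-\delta\le u(t_0)\le U(\cdot+L',t_0)+\delta$ for large $L'$, and \eqref{e:trap} follows.

Let $\tau_k\to\infty$. By \eqref{e:trap}, every limit of $u(x+\xi_j(\tau_k),t+\tau_k)$ lies between the fronts $\vp_j(x-c_jt\mp L)$. By Lemma~\ref{l:rigid} it equals $\vp_j(x-c_jt-a_j)$ with $|a_j|\le L$. Far from all $\xi_j$, the two bounds in \eqref{e:trap} are close to each other. This proves the second claim.
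\end{proof}

\subsection{Loss of the initial distances}

It remains to show that the relative positions $a(t)$ converge. We measure them against the exact solution $U$, so that the errors of \eqref{e:full} drop out. Put
\[
K_{ij}=K(\xi_i^k-\xi_j^k),\qquad \theta=\sum_{i\ne j}K_{ij}|a_i-a_j| ,
\]
where the sum runs over all pairs.

\begin{proposition}\label{p:linmotion}
For bounded $a$ and $k\to\infty$, the defect $g=S_TU^a(t_k)-U^a(t_{k+1})$ satisfies
\[
\|g\|\le C\theta,\qquad \ell_j^{\xi^{k+1}+a}(g)=T\mu_j\sum_{i\ne j}b_iK_{ij}(a_j-a_i)+o(\theta).
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{a:motion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:trap} and \eqref{e:mod}, for some large $k$ we can write
\[
u(t_k)=U^{a^k}(t_k)+r_k,\qquad \ell^{\xi^k+a^k}(r_k)=0,
\]
with $r_k$ as small as we wish. Apply Lemma~\ref{l:step} with $v=U^{a^k}(t_k)$ and $\Psi^h=U^{a^k+h}(t_{k+1})$. By \eqref{e:trap}, smallness of $r_k$ forces $|a_j^k|\le L+1$. Then $\theta$ is small and $r_{k+1}$ is small again. So the iteration continues for all later $k$, and $r_k\to0$.

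Let $\Pi$ be the orthogonal projection onto the range of $H$. By \eqref{e:law}, $K_{ij}=O(k^{-1-2s})$ across groups, and $TK_{ij}=k^{-1}(K(\beta_i-\beta_j)+o(1))$ within groups. Hence
\begin{align*}
a^{k+1}&=a^k-k^{-1}H(\beta)a^k+o\big(k^{-1}|\Pi a^k|+\|r_k\|\big)+O(k^{-1-2s}),\\
\|r_{k+1}\|&\le\tfrac12\|r_k\|+Ck^{-1}|\Pi a^k|+Ck^{-1-2s}.
\end{align*}
Let $0<\nu<\lambda$. For small fixed $\eps>0$ and large $k$, the quantity $Z_k=|\Pi a^k|+\eps\|r_k\|$ satisfies
\[
Z_{k+1}\le(1-\nu/k)Z_k+Ck^{-1-2s}.
\]
Since $\nu<2s$, we get $Z_k=O(k^{-\nu})$. The two recursions then give $\|r_k\|+|a^{k+1}-a^k|=O(k^{-1-\nu})$. So $a^k=a+O(k^{-\nu})$ with $\Pi a=0$.

With \eqref{e:Ua}, this is the claim at the times $t_k$. Intermediate times follow from Proposition~\ref{p:motion} and \eqref{e:kernel}.
\end{proof}

\section{Dislocations of both signs and their annihilation}\label{s:pn}

Now let $f=-W'$, where $W$ is smooth and $1$-periodic, $W=0$ on $\Z$, $W>0$ elsewhere, and $W''(0)>0$. For every $s\in(0,1)$ there is then an increasing steady state $\vp$ with limits $0$ and $1$ \cite{CS,PSV}. The fronts $\vp_j=\vp+j-1$ form a terrace with $c_j=0$, $b_j=1$ and $\mu_j=1/\int\vp'^2$.

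We drop the restriction on the range of the data, so that any finite number of dislocations of either sign may be present. Adding an integer and reflecting $x$ reduces any pair of wells at infinity to $0$ and $N\ge0$.

\begin{theorem}\label{t:pn}
Let $s\in(0,1)$ and $u_0\in L^\infty(\R)$. Suppose that the upper and lower limits of $u_0$ lie in $B(0)$ at $-\infty$ and in $B(N)$ at $+\infty$.
\begin{enumerate}
\item[(i)] If $N=0$, then $\|u(t)\|\to0$ exponentially.
\item[(ii)] If $N\ge1$, there is $a\in\R$ such that
\[
\Big\|u(t)-\sum_{j=1}^N\vp(\cdot-\xi_j(t)-a)\Big\|=O(t^{-\nu})\qquad\text{for every }\nu<\frac{2s}{1+2s}.
\]
Here $\xi_j(t)=\beta_jt^\alpha+o(t^\alpha)$ does not depend on $u_0$. In particular, any two such solutions converge to each other at this rate, after a translation.
\item[(iii)] If $N\ge2$, there are two such solutions whose distance is not $o(t^{-2s/(1+2s)})$ after any translation.
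\end{enumerate}
\end{theorem}

\begin{proof}
We first show that the excess dislocations annihilate in pairs. Suppose that $\limsup_{t\to\infty}\sup u(t)\le m$ for an integer $m>N$, which holds for large $m$. At a late time, $\sup u<m+\delta$ and $\limsup_{|x|\to\infty}u<m-1+\delta$. Apply Lemma~\ref{l:barrier} to $m-1+\vp$ and to its reflection. For some $L$ and all large $t$ this gives
\[
u(t)\le\psi+Ce^{-\kappa t},\qquad \psi(x)=m-1+\vp(L-|x|).
\]
Since $\psi$ is the minimum of two steady states, $S_t\psi$ decreases to a steady state $v$ with $m-1\le v\le\psi$. The convergence is uniform by Dini's theorem, because $\psi(\pm\infty)=m-1$.

If $v\not\equiv m-1$, there is a least $L'$ with $v\le m-1+\vp(\cdot+L')$. The inequality is strict, as the limits at $+\infty$ differ. Given any large $R$, it therefore persists on $[-R,\infty)$ for slightly smaller $L'$. By (MP) it then persists everywhere, a contradiction. So $v\equiv m-1$.

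By \eqref{e:kernel}, $u(t+\tau)\le S_\tau\psi+Ce^{M\tau-\kappa t}$. Letting $t\to\infty$ and then $\tau\to\infty$, we can replace $m$ by $m-1$. By induction, $\limsup_t\sup u(t)\le N$. The same argument for $-u$ gives $\liminf_t\inf u(t)\ge0$.

For $N=0$, comparison with the ODE now proves (i). For $N\ge1$, the solution is front-like at late times. Theorem~\ref{t:main} and Lemma~\ref{l:beta} give (ii).

For (iii), consider $U(t)$ and $U(t+mT)$ with $U$ from Proposition~\ref{p:ref}. By \eqref{e:full}, their widths $\xi_N-\xi_1$ differ by $mT\alpha(\beta_N-\beta_1+o(1))t^{\alpha-1}$. Their remainders are at most $Ct^{\alpha-1}$, with $C$ independent of $m$. So after any translation their distance is eventually at least $(C^{-1}m-C)t^{\alpha-1}$. Take $m$ large.
\end{proof}

\begin{remark}
The original model has $s=1/2$ and $W'(u)=\sin(2\pi u)/2\pi$. Then $\vp=\frac12+\frac1\pi\arctan x$, the mobility is $2\pi$, and $F(\beta)=\alpha\beta$ reads $\sum_{i\ne j}(\beta_j-\beta_i)^{-1}=\beta_j/4$. The zeros $x_1<\dots<x_N$ of the $N$-th Hermite polynomial for the weight $e^{-x^2}$ satisfy Stieltjes' relation $\sum_{i\ne j}(x_j-x_i)^{-1}=x_j$. So every datum in Theorem~\ref{t:pn}(ii) produces exactly $N$ dislocations, located at $2x_j\sqrt t+o(\sqrt t)$.
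\end{remark}

\section{Localised data in any dimension}\label{s:radial}

We return to a general terrace and assume $c_N<0$, so that each state invades the one below it. We consider \eqref{e:main} in $\R^n$, $n\ge1$, with semiflow $S^{(n)}_t$. For a function $v$ on $\R$ we write $v^\circ(x)=v(-|x|)$. The following is a fractional counterpart of the radial terraces in \cite{DM}.

\begin{theorem}\label{t:radial}
There is a curve $\xi(t)$ satisfying \eqref{e:law} with the following property. Let $u_0\in L^\infty(\R^n)$ satisfy $\inf u_0,\ \limsup_{|x|\to\infty}u_0\in B(p_0)$ and $\sup u_0\in B(p_N)$. Suppose that $u(t)\to p_N$ locally uniformly. Then there is a bounded function $a:S^{n-1}\times(0,\infty)\to\R^N$ such that
\[
\sup_{x\ne0}\big|u(x,t)-\Phi_{\xi(t)+a(x/|x|,t)}(-|x|)\big|\to0\qquad(t\to\infty).
\]
\end{theorem}

The point is that curvature is weaker than the repulsion within groups.

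\begin{lemma}\label{l:curv}
Let $R=-\xi_N$ be large. Then $\|S_t^{(n)}\Phi_\xi^\circ-(S_t\Phi_\xi)^\circ\|\le CR^{-\gamma}$ for $0\le t\le T$.
\end{lemma}
\begin{proof}
The function $w=S_t\Phi_\xi$ is increasing and has bounded derivatives. By Lemma~\ref{l:tail} and \eqref{e:kernel}, $0\le p_N-w\le CR^{-2s}$ on $[-R/2,\infty)$. Let $v=p_N-\chi(\cdot/R)(p_N-w)$, where $\chi$ decreases smoothly from $1$ to $0$ on $[-\frac12,-\frac14]$. Then $v$ is nondecreasing. By interpolation, $v-w=O(R^{-\gamma})$ in $C^2(\R\times[0,T])$. By Duhamel's formula it suffices to show that $Av^\circ-(Av)^\circ=O(R^{-\gamma})$.

For $|x|\le R/8$, both terms are $O(R^{-2s})$. For $x=\varrho e_1$ with $\varrho\ge R/8$, the difference is a constant multiple of
\[
\int_{\R^n}\big(v(-\varrho-y_1)-v(-|x+y|)\big)\,|y|^{-n-2s}\,dy,\qquad y=(y_1,y').
\]
The region $|y|\ge\varrho/2$ contributes $O(R^{-2s})$. Elsewhere the two arguments of $v$ differ by at most $|y'|^2/\varrho$. Since $v'$ is bounded, the part $|y'|\le1$ contributes $O(1/R)$. For $|y'|\ge1$ we integrate first in $y_1$ and use $\int v'\le p_N-p_0$. This gives at most $C\varrho^{-1}\int_1^\varrho\tau^{-2s}d\tau\le CR^{-\gamma}$.
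\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:radial}]
We repeat the proof of Proposition~\ref{p:ref} with $\xi^0_N=-\Lambda$ and $U(t_k)=(\Phi_{\xi^k}+r_k)^\circ$. In each step, define $g$ and $z$ on the negative half-line by
\[
g^\circ=S^{(n)}_T\Phi_\xi^\circ-\Phi_{\xi+cT}^\circ,\qquad
z^\circ=S_T^{(n)}(\Phi_\xi+r)^\circ-S_T^{(n)}\Phi_\xi^\circ,
\]
and extend them by zero. By Lemma~\ref{l:curv}, $g$ satisfies Proposition~\ref{p:motion} up to $O(R^{-\gamma})$.

We check \eqref{e:damp} for $z$ as $R\to\infty$. Let $Y$ have the $n$-dimensional density $G_t$. The law of $|\varrho e_1+Y|-\varrho$ converges in total variation to that of $Y_1$ as $\varrho\to\infty$, and $Y_1$ has the one-dimensional density $G_t$. Moreover, by Lemma~\ref{l:curv}, the potentials in the linear equations for $z^\circ$ and for its one-dimensional counterpart differ by $o(1)$. Comparing the two Duhamel series term by term, the solutions agree up to $o(\|r\|)$ on $|x|\ge R/2$. On $|x|\le3R/4$ the potential is at most $-\kappa$, so $|z^\circ|\le(e^{-\kappa T}+o(1))\|r\|$ on $|x|\le R/2$. This gives \eqref{e:damp}.

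Since $c_N<0$, we have $R\ge C^{-1}(\Lambda+k)$ in step $k$. We obtain $\|r_k\|\le C(d_k^{-2s}+\eps_k)$ and again \eqref{e:pert}. Hence \eqref{e:law} holds and $\|U(t)-\Phi_{\xi(t)}^\circ\|\to0$. By compactness, also $U_t=-\sum_jc_j\vp_j'(-|x|-\xi_j)+o(1)$ uniformly.

For late times, $U_t\ge m>0$ therefore holds wherever $\operatorname{dist}(U,\mathcal P)\ge\delta$. With $L=(2M+\kappa)/(\kappa m)$, we also have $LU_t\ge-1$ everywhere. The computation in Lemma~\ref{l:barrier} then shows that
\[
U(x,t\pm L(\delta-q))\pm q,\qquad q=\delta e^{-\kappa(t-t_0)/2},
\]
are super- and subsolutions for $t\ge t_0$, for every large $t_0$.

Both $u$ and $U$ tend to $p_N$ locally uniformly, and their ranges approach $[p_0,p_N]$. At a late time $t_1$, both are below $p_0+\delta/2$ for large $|x|$. So $u(t_1)\le U(t_2)+\delta$ and $U(t_1)-\delta\le u(t_2)$ for some $t_2>t_1$. Consequently, for some $L'$,
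\[
U(t-L')-o(1)\le u(t)\le U(t+L')+o(1).
\]
On the ray through $e\in S^{n-1}$, the solution thus takes the value $\vp_j(0)$ at some radius $-\xi_j(t)-a_j(e,t)$ with $a_j$ bounded. Any limit of translates of $u$ around such points, as $t\to\infty$, lies between two translates of a planar front with profile $\vp_j$. By Lemma~\ref{l:rigid} it is the translate with value $\vp_j(0)$ at the origin. Away from these radii the two bounds are close to each other, and the theorem follows.
\end{proof}

\section{Discussion}\label{s:disc}

We have shown that propagating terraces describe all front-like solutions of fractional multistable equations, and that self-similar dislocation trains are the global attractors of the Peierls--Nabarro equation for given wells at infinity. The zero number is replaced by a division of labour. The projection scheme only has to produce one solution, and the comparison principle keeps every other solution within bounded distance of it.

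Algebraic tails change the terrace in two ways. First, fronts of equal speed separate like $t^{1/(1+2s)}$. At that distance their linearised coupling is of order $1/t$, which is just strong enough to erase the initial distances. This is a precise form, for \eqref{e:main}, of the loss of positional information observed in \cite{PRU}. Second, by \eqref{e:drift}, even fronts with distinct speeds shift each other by unbounded amounts when $s\le1/2$. The convergence with constant shifts known for $s=1$ \cite{FM} fails in this range.

Some questions remain. We have not expanded the universal curve $\xi(t)$ beyond \eqref{e:law} and \eqref{e:drift}. In $\R^n$ we have shown that the shifts $a_j(e,t)$ are bounded, but not that they converge. Finally, all our arguments require $f'(p_j)<0$, so degenerate wells are not covered.

\appendix

\section{Laws of motion}\label{a:motion}

Both laws follow from one observation: a front feels distant parts of the solution as a spatially constant force.

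\begin{lemma}\label{l:far}
Let $\vp(x-ct)$ be a front with mobility $\mu$. Consider a sequence of bounded solutions $y$ of $y_t+Ay=Vy$ on $[0,T]$, with $|V|\le M$ and $V\to f'(\vp(x-ct))$ locally uniformly. Suppose that along the sequence there are $R\to\infty$ and $\vartheta>0$ with
\[
|y|\le\vartheta\quad\text{for }|x|\le R,\qquad \int_{|x|>R}|y|K\,dx\le\vartheta\qquad(0\le t\le T).
\]
Then
\[
\int_{|x|\le R}\big(e^*(x-cT)y(x,T)-e^*(x)y(x,0)\big)dx=\mu\int_0^T\!\!\int_{|x|>R}yK\,dx\,dt+o(\vartheta).
\]
\end{lemma}
\begin{proof}
Put $Y=\vartheta^{-1}1_{|x|\le R}\,y$ and $\sigma(t)=\vartheta^{-1}\int_{|x|>R}yK\,dx$. Both are bounded by $1$. For a fixed test function $\psi$ and $|x|>R$, we have $A\psi(x)=-K(x)(\int\psi+o(1))$. Hence $Y_t+AY=VY+\sigma+o(1)$ weakly.

Along a subsequence, $Y$, $Y(0)$, $Y(T)$ and $\sigma$ converge weak-$*$. Since $A\psi\in L^1$, the limits form a bounded weak solution of $Y_t+AY=f'(\vp(x-ct))Y+\sigma$. Testing with the heat kernel shows that it is a mild solution, so
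\[
Y(\cdot+cT,T)=P_TY(0)+\int_0^T\sigma(t)\,P_{T-t}1\,dt .
\]
Integrate against $e^*\in L^1$ and use Lemma~\ref{l:linear}. This proves the claim along the subsequence, and hence along the whole sequence.
\end{proof}

Below, the \emph{$i$-th window} is the interval $|x-\xi_i|\le\sqrt d$. We may assume $N\ge2$, since otherwise both defects vanish.

\begin{proof}[Proof of Proposition~\ref{p:motion}]
Let $y=S_t\Phi_\xi-\vp_j(\cdot-\xi_j-c_jt)$ and $\tilde y=\Phi_{\xi+ct}-\vp_j(\cdot-\xi_j-c_jt)$. Both are bounded, and $y(0)=\tilde y(0)$. By Lemma~\ref{l:tail}, within distance $d/4$ of $I_j$ we have $\tilde y=O(d^{-2s})$ and $\tilde y_x,\tilde y_t=O(d^{-1-2s})$. By \eqref{e:kernel}, $y=O(d^{-2s})$ on $I_j$. This proves the first claim.

Outside the windows, $y=\sum_{i>j}b_i1_{x>\xi_i}-\sum_{i<j}b_i1_{x<\xi_i}+o(1)$. Therefore
\[
\int_{|x-\xi_j|>d/4}y(x,t)K(x-\xi_j)\,dx=-\sum_{i\ne j}b_i\Gamma(\xi_j-\xi_i)+o(d^{-2s}).
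\]
Apply Lemma~\ref{l:far}, centred at $\xi_j$, with $R=d/4$ and $\vartheta=Cd^{-2s}$. We have $g=y(T)-\tilde y(T)$, and $\tilde y(x+c_jT,T)=y(x,0)+O(d^{-1-2s})$ on $I_j$. Since $\|g\|\le Cd^{-2s}$ and $e_j^*\in L^1$, the left-hand side in Lemma~\ref{l:far} equals $\ell_j^{\xi+cT}(g)+o(d^{-2s})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:linmotion}]
Write $\xi=\xi^k$ and $y_j(t)=S_tU^a(t_k)-U(\cdot-a_j,t_k+t)$. Then $g=y_j(T)$ on $I_j(t_{k+1})$. On $I_i(t_k)$, the initial value of $y_j$ is $U(\cdot-a_i,t_k)-U(\cdot-a_j,t_k)$. The bound on $U_x$, together with \eqref{e:kernel} and $G_t*\omega\le C\omega$, gives
\[
|y_j(x,t)|\le C\sum_{i\ne j}|a_i-a_j|\,\omega(x-\xi_i)\qquad(0\le t\le T).
\]
Thus $|y_j|\le C\theta$ within bounded distance of $I_j(t_k)$, and $\|g\|\le C\theta$.

We now evaluate $\int y_j\,K(x-\xi_j)\,dx$ over $|x-\xi_j|>d/4$. At each point, one of the factors $\omega(x-\xi_i)$ and $K(x-\xi_j)$ is at most $CK_{ij}$. Outside the windows, each factor has integral $o(1)$. So this part contributes $o(\theta)$.

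In the $i$-th window, $i\neq j$, we have $K(x-\xi_j)=(1+o(1))K_{ij}$ and
\[
y_j=U(\cdot-a_i)-U(\cdot-a_j)+y_i .
\]
The difference of the first two terms has constant sign, and its integral over the window is $(b_i+o(1))(a_j-a_i)$. The term $y_i=O(\theta)$ contributes $o(\theta)$. Altogether the integral equals
\[
\sum_{i\ne j}b_iK_{ij}(a_j-a_i)+o(\theta),
\]
and the corresponding integral of $|y_j|$ is $O(\theta)$. Moving the centre by the bounded amount $a_j$ changes none of these estimates. Since $y_j(0)=0$ on $I_j(t_k)$, Lemma~\ref{l:far}, centred at $\xi_j+a_j$, gives the claim.
\end{proof}

\section{Proof of Theorem~\ref{t:exist} (existence of terraces)}\label{a:exist}

We use Weinberger's recursion \cite{We}, which was adapted to local multistable equations in \cite{GR}. In this appendix $c$ is a real number.

For bounded nondecreasing $v$, let $Q_cv=(S_1v)(\cdot+c)$. This is nondecreasing in $x$, $c$ and $v$. It is also uniformly Lipschitz in $x$, and continuous under bounded pointwise convergence of $v$. Let $\chi=p$ on $x<0$ and $\chi=\bar p$ on $x\ge0$. Call $c$ \emph{admissible for $p$} if some such $v$ satisfies
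\[
Q_cv\le v,\qquad v\ge\chi,\qquad v(-\infty)\le p+\delta .
\]
Here $\delta$ and $\kappa$ belong to the set of all stable zeros in $[p,\bar p]$.

The iterates $v^0=\chi$, $v^{k+1}=\max\{\chi,Q_cv^k\}$ increase to a function $v_c=\max\{\chi,Q_cv_c\}\le\bar p$. It is nondecreasing in $c$ and lies below every $v$ as above. On $x<0$ we have $v_c=Q_cv_c$, so $v_c(-\infty)$ is a zero of $f$. Thus $c$ is admissible exactly when $v_c(-\infty)=p$.

\paragraph{The admissible speeds.}
Let $\psi$ be smooth with bounded derivatives, $\psi'>0$, and limits $p+\delta/2$ and $\bar p+\delta/2$. Since $f<0$ near both limits, $\psi(\eps(x+Ct))$ is a supersolution if we take $\eps$ small and then $C$ large. So $-C$ is admissible. Likewise, $\psi(\eps(x-Ct))-\delta$ is a subsolution, and a translate of it starts below $\chi$. Hence no $c>C$ is admissible.

Next let $c$ be admissible and $w=Q_cv_c$. Then $w\le v_c$ and $w<\bar p$, so $Q_cw<w$ everywhere by \eqref{e:kernel}. The limits of $w$ are stable. By Duhamel's formula there is therefore $R$ such that, for all small $\eta>0$,
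\[
Q_c(w+\eta)\le Q_cw+\eta e^{-\kappa/2}\qquad\text{for }|x|\ge R .
\]
On $|x|\le R$ we have $Q_c(w+\eta)\le Q_cw+\eta e^M\le w$ for small $\eta$. By the Lipschitz bound, $Q_{c'}(w+\eta)\le w+\eta$ for all $c'$ near $c$. A translate of $w+\eta$ lies above $\chi$, so these $c'$ are admissible. The admissible speeds thus form an interval $(-\infty,c_*)$ with $c_*$ finite.

\paragraph{Profiles at the critical speed.}
As $c\uparrow c_*$, the functions $v_c$ increase to some $v_*=\max\{\chi,Q_{c_*}v_*\}$. The zero $p'=v_*(-\infty)$ exceeds $p$, because $c_*$ is not admissible.

Choose one level in each component of $(p,p')\setminus f^{-1}(0)$. The points at which $v_c$ takes these levels tend to $-\infty$. Pass to a subsequence along which their mutual differences converge in $[-\infty,\infty]$ and the recentred functions $v_c$ converge. Each limit $w$ is a nonconstant nondecreasing fixed point of $Q_{c_*}$, and its limits at infinity are zeros in $[p,p']$. Any two such $w$ are translates or have disjoint ranges. Their ranges therefore form a chain from $p$ to $p'$. Each $w$ generates a solution $v$, defined for all times, with $v(x+c_*,t+1)=v(x,t)$.

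\paragraph{Stability of the end states.}
This step reflects the absence of fractional KPP fronts \cite{CR}. Suppose that $q=w(-\infty)$ has $f'(q)>0$. Then $z=v-q>0$ solves $z_t+Az=Vz$, where $V\to f'(q)$ as $x\to-\infty$, locally uniformly in $t$. For any $x_0$ and any integer $k\geq1$,
\[
z(\cdot,0)\ge z(x_0,0)\,1_{x\ge x_0},\qquad z(x_0+c_*k,k)=z(x_0,0).
\]
Compare $z$ with the solution of the same linear equation that starts from this step, and let $x_0\to-\infty$. We obtain
\[
1\ge e^{f'(q)k}\int_{-\infty}^{c_*k}G_k\ge C^{-1}e^{f'(q)k}\min\{1,k^{1-2s}\},
\]
which fails for large $k$. The limit $w(+\infty)$ is treated in the same way. All zeros are simple, so both limits are stable. By Lemma~\ref{l:rigid}, $v$ is a front with speed $c_*$.

We have connected $p$ to the stable zero $p'$ by fronts of speed $c_*$. If $p'<\bar p$, then $v_*$ shows that $c_*$ is admissible for $p'$. Restarting the construction at $p'$ therefore yields a larger speed. After finitely many steps we reach $\bar p$. \qed

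\end{document}
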